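\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dm}{\,d\mu_\kappa}

\title{Riesz transforms for Dunkl Hermite expansions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Riesz transforms of the Dunkl harmonic
oscillator are bounded on $L^p(\R^d,d\mu_\kappa)$, $1<p<\infty$, for every
finite reflection group and every nonnegative multiplicity. It rests on one
convexity inequality for a Poisson extension and its conjugate, obtained by
differentiating twice and integrating by parts.
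\end{abstract}

\section{Introduction.}

Nowak and Stempak \cite{NS} attached Riesz transforms to the Dunkl harmonic
oscillator and obtained their $L^p$ bounds for the group $\mathbb{Z}_2^d$.
Amri \cite{A} removed the restriction on the group by verifying H\"ormander
type conditions for the kernels. Our purpose is to prove Amri's theorem by a
direct computation with polynomials and Gaussians.

We first fix the notation. Let $R\subset\R^d$ be a reduced root system with
$|\alpha|^2=2$ for $\alpha\in R$, and let $R_+$ be a positive subsystem. The
reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$ generate a finite
group $G$. For a $G$-invariant function $\kappa:R\to[0,\infty)$ put
\[
\gamma_\kappa=\sum_{\alpha\in R_+}\kappa(\alpha),\qquad
w_\kappa(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)},
\qquad d\mu_\kappa=w_\kappa\,dx .
\]
The measure $\mu_\kappa$ is $G$-invariant. The Dunkl operators \cite{Du} are
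\[
T_jf=\partial_jf+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\,\rho_\alpha f,
\qquad\text{where}\quad
\rho_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}.
\]
We write
\[
\Delta_\kappa=\sum_{j=1}^dT_j^2,\qquad L_\kappa=-\Delta_\kappa+|x|^2,\qquad
\delta_j=T_j+x_j,\qquad \delta_j^*=-T_j+x_j .
\]
The Riesz transforms of the oscillator $L_\kappa$ are the operators
\[
R_j^\kappa=\delta_jL_\kappa^{-1/2},\qquad 1\le j\le d,
\]
defined at first on the span $\cD$ of the generalized Hermite functions. This
span consists of all functions $P(x)e^{-|x|^2/2}$ with $P$ a polynomial. The
following inequality for solutions of a Cauchy--Riemann type system carries
the whole proof.

\begin{thm}\label{th1}
Let $D$ be one of the operators $\delta_j$, $\delta_j^*$, and let $a,b\ge0$.
Let $u(t,x)$ and $v(t,x)$ be finite sums of functions $e^{-st}h(x)$, with
$s>0$ and $h\in\cD$ real valued, such that
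\begin{equation}\label{CR}
u_{tt}=(L_\kappa+a)u,\qquad v_{tt}=(L_\kappa+b)v,\qquad v_t=-Du .
\end{equation}
Then for every even integer $q\ge2$,
\[
\|v(0,\cdot)\|_q\le C_q\|u(0,\cdot)\|_q,\qquad
C_q=2q\sqrt{2+2\gamma_\kappa}\,(2|G|)^{q/2}.
\]
\end{thm}

It applies both to $R_j^\kappa$ and to its adjoint, and so yields the main
result of \cite{A}.

\begin{thm}\label{th2}
For $1\le j\le d$ and $1<p<\infty$, the operator $R_j^\kappa$ has a bounded
extension to $L^p(\R^d,d\mu_\kappa)$.
\end{thm}

Two other methods have been used for Riesz transforms of this kind. Bellman
functions were applied to the Hermite operator and other orthogonal expansions
in \cite{DV,W}, and to the Dunkl Laplacian in \cite{H,DW}. The obstacle method
of Ouyang, Spector and Stockdale \cite{OSS} was carried over to Dunkl and
Dunkl--Schr\"odinger operators by Mukherjee \cite{M}; see \cite{BHV} for an
abstract version. It is the shortest earlier route we know. It uses the
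sub-Markov property of the Poisson semigroup, the solution of a nonlinear
obstacle problem, and the vanishing of Sobolev gradients on level sets, and it
reaches $1<p\le2$ through a weak type estimate. The proof below needs no
kernel, no positivity of a semigroup, no decomposition, and no maximal, square
or Bellman function. In return it gives no weak type $(1,1)$ estimate, and its
constants are far from optimal.

The idea of comparing Laplacians of powers of conjugate functions is due to
P.~Stein \cite{PS} (see also \cite{E}), and the passage from even exponents to
all exponents is that of M.~Riesz \cite{Ri}. Conjugate Poisson integrals for
Hermite expansions go back to Thangavelu \cite{Th}, and pairs of intertwined
Poisson semigroups also underlie \cite{DV,W}. The pointwise control of $T_j$
by the carr\'e du champ is standard (see, e.g., \cite{DW}). Raising a
quadratic expression with a free parameter to a power is a device from the
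proof of the martingale moment inequalities by It\^o's formula
\cite[Section 3.3]{KS}. What we add is the comparison \eqref{conv} below. In
it, one integration by parts replaces the identity $|\nabla u|=|\nabla v|$ on
which P.~Stein's planar argument depends, and a sum over $G$ takes care of the
reflections.

In what follows, integrals are over $\R^d$, and $\|\cdot\|_p$ is the norm of
$L^p=L^p(\R^d,d\mu_\kappa)$. Functions are real valued unless stated
otherwise, and $\nabla$, $\Delta$ are the Euclidean gradient and Laplacian in
$x$.

\section{Background and proofs.}

We take three basic facts from Dunkl theory; see \cite{Du,R1,R2}.
\begin{itemize}
\item[(i)] The $T_j$ commute with one another. The operator $\Delta_\kappa$
commutes with the action of $G$, and off the reflecting hyperplanes
\begin{equation}\label{lap}
\Delta_\kappa f=\Delta f+2\sum_{\alpha\in R_+}\kappa(\alpha)\,
\frac{\langle\nabla f,\alpha\rangle-\rho_\alpha f}{\langle\alpha,x\rangle}.
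\end{equation}
\item[(ii)] If $f$ is a Schwartz function and $\varphi\in C^1(\R^d)$ is
bounded with bounded gradient, then
$\int(T_jf)\varphi\dm=-\int f\,T_j\varphi\dm$. Hence, on Schwartz functions,
$\delta_j$ and $\delta_j^*$ are adjoint to each other and
$\int\Delta_\kappa f\dm=0$.
\item[(iii)] The generalized Hermite functions $h_n^\kappa$,
$n\in\mathbb{N}^d$, are orthonormal in $L^2$, they span
$\cD=\{Pe^{-|x|^2/2}\}$, and
$L_\kappa h_n^\kappa=(2|n|+2\gamma_\kappa+d)h_n^\kappa$.
\end{itemize}
Functions of $L_\kappa$ are defined on $\cD$ by (iii). The operators $T_j$ and
$x_j$ map $\cD$ into itself.

Formula \eqref{lap} and the identity
$\rho_\alpha(f\varphi)=f\rho_\alpha\varphi+\varphi\rho_\alpha f
-\langle\alpha,x\rangle\rho_\alpha f\,\rho_\alpha\varphi$ give the product
rule
\begin{equation}\label{prod}
\Delta_\kappa(f\varphi)=f\Delta_\kappa\varphi+\varphi\Delta_\kappa f
+2\langle\nabla f,\nabla\varphi\rangle
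+2\sum_{\alpha\in R_+}\kappa(\alpha)\,\rho_\alpha f\,\rho_\alpha\varphi .
\end{equation}
Taking $\varphi=x_j$, for which $\rho_\alpha\varphi=\alpha_j$ and
$\Delta_\kappa\varphi=0$, we get $[L_\kappa,x_j]=-2T_j$. Since $|x|^2$ is
$G$-invariant, $[L_\kappa,T_j]=[\,|x|^2,T_j]=-2x_j$. Therefore
\begin{equation}\label{comm}
\delta_jL_\kappa=(L_\kappa+2)\delta_j,\qquad
\delta_j^*(L_\kappa+2)=L_\kappa\delta_j^* .
\end{equation}
We also recall the usual density statement, with its proof.

\begin{prop}\label{dense}
For $1<p<\infty$, the space $\cD$ is dense in $L^2\cap L^p$ for the norm
$\|\cdot\|_2+\|\cdot\|_p$. In particular it is dense in $L^p$.
\end{prop}

\begin{proof}
A continuous functional on $L^2\cap L^p$ is integration against some
$\varphi\in L^2+L^{p'}$. Suppose that it annihilates $\cD$, and put
$\psi=\varphi e^{-|x|^2/2}w_\kappa$. All moments of $\psi$ vanish, and
$\int|\psi|e^{r|x|}dx<\infty$ for every $r$ by H\"older's inequality. So the
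ordinary Fourier transform of $\psi$ is an entire function with zero Taylor
series, and $\varphi=0$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Write $q=2m$, $c=\sqrt{2+2\gamma_\kappa}$ and
$\square=\partial_t^2+\Delta_\kappa$. For a smooth function $f(t,x)$ set
\[
E(f)=f_t^2+|\nabla f|^2+\sum_{\alpha\in R_+}\kappa(\alpha)(\rho_\alpha f)^2
+|x|^2f^2 .
\]
Since $\alpha_j^2\le2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\delta_jf|\le c\,E(f)^{1/2},\qquad |\delta_j^*f|\le c\,E(f)^{1/2}.
\end{equation}
Let $\lambda\ge c$ be a number to be chosen at the end. Define
\[
W(t,x)=\sum_{g\in G}\big(\lambda^2u(t,gx)^2+v(t,gx)^2\big),
\]
\[
I(t)=\int W^m\dm,\qquad J(t)=\int v^q\dm,\qquad
S(t)=\int W^{m-1}\big(\lambda^2E(u)+E(v)\big)\dm .
\]
Both $W^m$ and $v^q$ are finite sums of terms $e^{-st}P(x)e^{-m|x|^2}$ with
$s>0$ and $P$ a polynomial. So we may differentiate under the integral sign
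and integrate by parts freely, and $I(t),J(t)\to0$ as $t\to\infty$. We bound
$I''$ from below and $J''$ from above in terms of $S$.

\begin{lemma}\label{low}
We have $I''\ge qS$.
\end{lemma}

\begin{proof}
By \eqref{CR}, $\square u=(|x|^2+a)u$. Hence \eqref{prod} gives
$\square(u^2)=2E(u)+2au^2\ge2E(u)$, and in the same way
$\square(v^2)\ge2E(v)$. As $\square$ commutes with $G$, every $g\in G$ makes a
nonnegative contribution to $\square W$. Keeping only that of the identity, we
obtain
\[
\square W\ge2\big(\lambda^2E(u)+E(v)\big).
\]
The functions $W$ and $W^m$ are $G$-invariant, so the terms $\rho_\alpha$ in
\eqref{lap} vanish for them and the ordinary chain rule applies:
\[
\square(W^m)=mW^{m-1}\square W+m(m-1)W^{m-2}\big(W_t^2+|\nabla W|^2\big)
\ge mW^{m-1}\square W .
\]
(The second term is absent when $m=1$.) Now integrate in $x$, using
$\int\Delta_\kappa(W^m)\dm=0$.
\end{proof}

\begin{lemma}\label{up}
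We have $J''\le\dfrac{2cq^2}{\lambda}\,S$.
\end{lemma}

\begin{proof}
Let $D^*\in\{\delta_j,\delta_j^*\}$ be the adjoint of $D$. By \eqref{CR},
$v_t=-Du$ and $v_{tt}=-Du_t$, so one integration by parts gives
\begin{equation}\label{J}
J''=q(q-1)\int v^{q-2}(Du)^2\dm-q\int u_t\,D^*(v^{q-1})\dm .
\end{equation}
The definition of $W$ shows that $|v(t,gx)|^{q-2}\le W(t,x)^{m-1}$ for all
$g\in G$. Thus the mean value theorem, applied to $r\mapsto r^{q-1}$, gives
\[
|\rho_\alpha(v^{q-1})|\le(q-1)W^{m-1}|\rho_\alpha v| .
\]
The same inequality holds with $\rho_\alpha$ replaced by $\partial_t$, by
$\nabla$, or by multiplication by $|x|$. Consequently
\[
E(v^{q-1})^{1/2}\le(q-1)W^{m-1}E(v)^{1/2}.
\]
Using this, \eqref{CS} and $|u_t|\le E(u)^{1/2}$ in \eqref{J}, we find
\[
J''\le q(q-1)\int W^{m-1}\big(c^2E(u)+c\,E(u)^{1/2}E(v)^{1/2}\big)\dm .
\]
Since $\lambda\ge c$, each of the two terms in the last bracket is at most
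$\frac{c}{\lambda}\big(\lambda^2E(u)+E(v)\big)$.
\end{proof}

The two lemmas give
\begin{equation}\label{conv}
J''\le\frac{2cq}{\lambda}\,I''\qquad\text{on }[0,\infty).
\end{equation}
So the function $\frac{2cq}{\lambda}I-J$ is convex. As it tends to $0$ at
infinity, it is nonnegative. Now $W$ is a sum of $2|G|$ squares, so H\"older's
inequality for sums and the invariance of $\mu_\kappa$ yield
\[
J(0)\le\frac{2cq}{\lambda}\,I(0)
\le\frac{2cq}{\lambda}\,(2|G|)^{m-1}|G|\,
\big(\lambda^q\|u(0,\cdot)\|_q^q+J(0)\big).
\]
Choose $\lambda=2cq(2|G|)^m=C_q$. The factor in front of the last bracket is
then $\frac12$. Since $J(0)$ is finite, it follows that
$J(0)\le C_q^q\|u(0,\cdot)\|_q^q$, which is the assertion of Theorem
\ref{th1}.\qed

\subsection{Proof of Theorem \ref{th2}}

Let $q\ge2$ be an even integer, and let $(D,a,b)$ be either $(\delta_j,0,2)$
or $(\delta_j^*,2,0)$. With $A=L_\kappa+a$, both cases of \eqref{comm} read
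$DA=(L_\kappa+b)D$. For $f\in\cD$ put
\[
u=e^{-t\sqrt A}f,\qquad v=DA^{-1/2}u .
\]
By (iii) these are finite sums of the form required in Theorem \ref{th1}, and
\[
u_{tt}=Au,\qquad v_t=-Du,\qquad v_{tt}=DAA^{-1/2}u=(L_\kappa+b)v .
\]
Hence Theorem \ref{th1} gives
\begin{equation}\label{two}
\|R_j^\kappa f\|_q\le C_q\|f\|_q,\qquad
\|\delta_j^*(L_\kappa+2)^{-1/2}f\|_q\le C_q\|f\|_q,\qquad f\in\cD .
\end{equation}
By \eqref{comm}, $\delta_j^*$ raises the eigenvalues of $L_\kappa$ by $2$, so
$L_\kappa^{-1/2}\delta_j^*=\delta_j^*(L_\kappa+2)^{-1/2}$ on $\cD$. Thus for
$f,\varphi\in\cD$,
\[
\Big|\int(R_j^\kappa f)\,\varphi\dm\Big|
=\Big|\int f\,\delta_j^*(L_\kappa+2)^{-1/2}\varphi\dm\Big|
\le C_q\|f\|_{q'}\|\varphi\|_q .
\]
Since $\cD$ is dense in $L^q$, this and \eqref{two} show that
\begin{equation}\label{ends}
\|R_j^\kappa f\|_r\le C_q\|f\|_r,\qquad r\in\{q,q'\},\quad f\in\cD .
\end{equation}
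The case $q=2$ extends $R_j^\kappa$ to $L^2$. By Proposition \ref{dense}, this
extension satisfies \eqref{ends} for all $f\in L^2\cap L^r$. For complex
valued $f$ the same holds with $2C_q$ in place of $C_q$. The Riesz--Thorin
theorem now shows that $R_j^\kappa$ is bounded on $L^p$ for $q'\le p\le q$. As
$q$ can be taken arbitrarily large, Theorem \ref{th2} is proved.\qed

\end{document}
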